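# Chain Conditions and the $m$-convexity of Smooth Crossed Products

Claude

*Autonomous unpublished manuscript*

## Abstract

Let a Lie group $G$ with a scale $\sigma$ act on a Fréchet algebra $A$. Schweitzer proved that the smooth crossed product $G\rtimes^\sigma A$ is $m$-convex for $m$-tempered actions, and asked whether a tempered action on an $m$-convex algebra is enough. We obtain his conclusion from a weaker hypothesis, the chain condition. This condition is necessary and sufficient for the weighted $L^1$ crossed product to be $m$-convex. We also prove a converse for smooth crossed products, after tensoring with Banach algebras.

For a weight $\sigma$ which bounds $Ad$, we show that temperedness is always enough if and only if $\sigma$ is bounded. When $G$ is compactly generated, our counterexamples have $A$ commutative and spectral invariant in a C\*-algebra, and polynomials are the only entire functions which operate on $G\rtimes^\sigma A$.

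Finally, a group Schwartz algebra which is closed under involution is $m$-convex if and only if its scale is $m$-sub-polynomial. This fails without the involution.

## Contents

- §0. Introduction
- §1. The Chain Condition
- §2. Conditions for $m$-convexity of the Smooth Crossed Product
- §3. Tempered Actions that are not $m$-tempered
- §4. Commutative Examples and Entire Functions
- §5. Group Schwartz Algebras

## §0 Introduction

Let $G$ be a Lie group, possibly disconnected, with a sub-polynomial scale $\sigma$ and a tempered action $\alpha$ on a Fréchet algebra $A$. (Definitions are recalled in §1.) Schweitzer [Sc 1] studies the algebra $L^\sigma_1(G,A)$ of rapidly vanishing integrable functions, and the smooth crossed product $G\rtimes^\sigma A$ of differentiable ones. His main theorem [Sc 1, Thm 3.1.7] gives the $m$-convexity of $G\rtimes^\sigma A$ under three hypotheses:

- $\sigma$ is $m$-sub-polynomial;
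- the action is $m$-tempered;
- either $\sigma(g^{-1})$ bounds $Ad$, or the action is differentiable.

We determine how far these hypotheses can be weakened, and answer the four questions posed in [Sc 1, §3].

In §1 we replace the first two hypotheses by the *chain condition*
$$\sigma(g_1\cdots g_n)^m\,p\big(a_1\,\alpha_{g_1}(a_2)\cdots\alpha_{g_1\cdots g_{n-1}}(a_n)\big)\le\prod_{i=1}^n\sigma(g_i)^d\,q(a_i),$$
in which the exponent $d$ and the seminorm $q$ depend on $m$ and $p$ but not on $n$. It holds if and only if $L^\sigma_1(G,A)$ is $m$-convex, and it can hold when both of those hypotheses fail.

In §2 we show that the chain condition gives the $m$-convexity of $G\rtimes^\sigma A$ (Theorem 2.4). For weights, the third hypothesis can be replaced by the minimal requirement that the space be closed under convolution. For weights which bound $Ad$, the chain condition is needed only on the $C^\infty$-vectors of $A$. Conversely, for differentiable actions with $Ad$ bounded, the chain condition is equivalent to the $m$-convexity of $G\rtimes^\sigma(A\widehat\otimes D)$ for all Banach algebras $D$ with isometric action (Theorem 2.7). For nondiscrete $G$, the case $D=\mathbb C$ alone is not enough (Example 3.7).

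The strongest form one could hope for is that every tempered action on an $m$-convex algebra has an $m$-convex crossed product [Sc 1, Questions 3.1.3, 3.1.25]. In §3 we prove that, for a weight which bounds $Ad$, this is true **if and only if the weight is bounded** (Theorem 3.1). In particular it fails for $\mathbb Z$ and $\mathbb R$ with the weight $1+|t|$. In §4, for compactly generated $G$, we give counterexamples with $A$ commutative and spectral invariant in a C\*-algebra, such that no transcendental entire function operates on $G\rtimes^\sigma A$ (Theorem 4.1). Example 3.8 answers [Sc 1, Question 3.1.30] negatively.

In §5 we consider [Sc 1, Question 3.2.12]: is $\mathcal S^\sigma(G)$ $m$-convex only if $\sigma$ is $m$-sub-polynomial? The answer is yes for every Lie group if $\mathcal S^\sigma(G)$ is a \*-algebra (Theorem 5.1), and no in general (Theorem 5.2).

We comment on earlier work. The $m$-tempered hypothesis underlies the $K$-theory computations of Phillips and Schweitzer [PS] and the homological results of Kosenko [Ko]. Pirkovskii uses an analogous sufficient condition, $m$-localizability, for analytic smash products [Pi, Prop 5.16]. We know of no earlier answers to the four questions. For weights, the equivalence of the chain condition with $m$-temperedness is essentially [Sc 1, Thm 3.1.18]. Theorem 5.1 extends the discrete case [Sc 1, Thm 3.2.8] and the examples on $\mathbb R^N$ in [Sc 1, Prop 3.2.13], from which we take the idea of testing on positive functions. The trade-off between the depth and the length of a tree, used in §4, was studied for points on a line by Dinitz, Elkin and Solomon [DES]. The norms in §4 are modelled on the interaction norms of statistical mechanics [BR, §6.2].

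Throughout, algebras are complex, Fréchet algebras need not be $m$-convex, and differentiable means $C^\infty$. The letters $p,q,P,Q$ denote continuous seminorms, into which we absorb constants. The symbol $U$ denotes a compact symmetric neighborhood of the identity $e$, and $\varphi_g(h)=\varphi(g^{-1}h)$.

## §1 The Chain Condition

In this section $G$ may be any locally compact group, with left Haar measure.

**Definition 1.1.** A *scale* is a Borel function $\sigma:G\to[1,\infty)$. We always assume that it is *sub-polynomial*, that is, $\sigma(gh)\le C\sigma(g)^d\sigma(h)^d$ for some $C,d$. It is *$m$-sub-polynomial* if $\sigma(g_1\cdots g_n)\le\prod_i C\sigma(g_i)^d$ with $C,d$ independent of $n$.

Put $\sigma_-(g)=\sigma(g^{-1})$. We write $\sigma\sim\sigma'$ if each scale is bounded by a constant times a power of the other. A *weight* is a submultiplicative scale with $\sigma=\sigma_-$ and $\sigma(e)=1$. On a Lie group, $\sigma$ *bounds $Ad$* if $\|Ad_g\|\le C\sigma(g)^d$.

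Scales are bounded on compact sets [Sc 1, Thm 1.2.11]. Hence, for $u,v$ in a fixed compact set,
$$\sigma(ugv)\le C\sigma(g)^d,\qquad \sigma(g)\le C\sigma(ugv)^d.\tag{1.2}$$

All actions are strongly continuous, by continuous automorphisms, and *tempered*: for each $p$ there are $d,q$ with $p(\alpha_g(a))\le\sigma(g)^dq(a)$. An action is *$m$-tempered* if $A$ is topologized by submultiplicative seminorms $p$, each satisfying an estimate $p(\alpha_g(a))\le C\sigma(g)^dp(a)$.

The space $L=L^\sigma_1(G,A)$ has the seminorms $\|\psi\|_{m,p}=\int\sigma(g)^mp(\psi(g))\,dg$. Convolution is given by
$$\psi_1*\cdots*\psi_n(y_n)=\int\prod_{i=1}^n\alpha_{y_{i-1}}\big(\psi_i(y_{i-1}^{-1}y_i)\big)\,dy_1\cdots dy_{n-1},\qquad y_0=e.\tag{1.3}$$
For a Lie group, $\mathcal S=\mathcal S^\sigma_1(G,A)$ is the space of $C^\infty$-vectors for left translation on $L$, with the seminorms $\|X^\gamma\psi\|_{m,p}$. We write $G\rtimes^\sigma A$ for $\mathcal S$ when it is an algebra, and $\mathcal S^\sigma(G)$ when $A=\mathbb C$.

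We shall use the following known results.

**Theorem 1.4** ([Sc 1, Thms 2.1.5, 2.2.6, 3.1.4, 4.6, A.2, Cor 4.9]; for (1) see also [MRZ, Lemma 2]).

1. *A Fréchet algebra is $m$-convex if and only if for every $P$ there is a $Q$ with $P(b_1\cdots b_n)\le\prod Q(b_i)$ for all $n$ and all $b_i$.*
2. *$L$ is a Fréchet algebra. $\mathcal S$ is a Fréchet space of differentiable functions, in which $C_c^\infty(G,A)$ is dense. It is a Fréchet algebra if $\sigma_-$ bounds $Ad$ or the action is differentiable.*
3. *If $\sigma_-$ bounds $Ad$, the $C^\infty$-vectors $A^\infty$ form a dense Fréchet subalgebra of $A$, with a differentiable tempered action. It is $m$-convex if $A$ is. If moreover $\sigma\sim\sigma_-$ and $G$ acts by \*-automorphisms of a Fréchet \*-algebra $A$, then $A^\infty$ and $G\rtimes^\sigma A^\infty$ are Fréchet \*-algebras.*

**Definition 1.5.** Given $g_1,\dots,g_n\in G$, we write $x_0=e$ and $x_i=g_1\cdots g_i$. The action satisfies the *chain condition* if for all $m,p$ there are $d,q$ such that
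$$\sigma(x_n)^m\,p\big(\alpha_{x_0}(a_1)\alpha_{x_1}(a_2)\cdots\alpha_{x_{n-1}}(a_n)\big)\le\prod_{i=1}^n\sigma(g_i)^dq(a_i)\tag{1.6}$$
for all $n\geq1$, $g_i\in G$ and $a_i\in A$.

**Theorem 1.7.** *$L^\sigma_1(G,A)$ is $m$-convex if and only if the chain condition holds.*

*Proof.* Inserting (1.6) in (1.3) gives $\|\psi_1*\cdots*\psi_n\|_{m,p}\le\prod\|\psi_i\|_{d,q}$. So the chain condition implies $m$-convexity.

Conversely, assume that for all $m,p$ such an inequality holds. Apply it to $\psi_i=|V|^{-1}1_{g_iV}\,a_i$, where $V\subseteq U$ is a neighborhood of $e$. By (1.2), $\|\psi_i\|_{d,q}\le C\sigma(g_i)^{d'}q(a_i)$, with $C,d'$ independent of $V$.

When $V$ is small, the product is supported in $x_nU$. As $V$ shrinks, the integral of the product tends to $\alpha_{x_0}(a_1)\cdots\alpha_{x_{n-1}}(a_n)$. We obtain (1.6) with $\inf_{x_nU}\sigma$ in place of $\sigma(x_n)$. Since $m$ is arbitrary, (1.2) finishes the proof. ∎

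**Proposition 1.8.** *If $\sigma$ is $m$-sub-polynomial and the action is $m$-tempered, the chain condition holds. The converse is true if $\sigma\sim\sigma_-$ and either $\sigma$ is $m$-sub-polynomial or $A$ is nonzero and unital.*

*Proof.* For the first statement, write the product in (1.6) as $a_1\alpha_{g_1}(a_2\alpha_{g_2}(\cdots))$ and estimate one factor at a time.

For the converse, taking $a_i=1$ shows that $\sigma$ is $m$-sub-polynomial in the unital case too. With $C\ge1$ and $d$ as in the definition of $m$-sub-polynomial, let $\omega(g)$ be the infimum of $\prod C\sigma(g_i)^d$ over all factorizations $g=g_1\cdots g_n$. Replace $\omega$ by $\max(\omega,\omega_-)$. Then $\omega$ is symmetric, submultiplicative and equivalent to $\sigma$.

For a finite sequence $z$ in $G$, put $W(z)=\omega(z_1)\omega(z_1^{-1}z_2)\cdots\omega(z_{n-1}^{-1}z_n)\omega(z_n)$. Given $p$, temperedness and (1.6) provide $k,q$ with
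$$p\big(\alpha_{z_1}(a_1)\cdots\alpha_{z_n}(a_n)\big)\le W(z)^k\prod q(a_i).$$

We now follow the proof of [Sc 1, Thm 3.1.18]. Let $V$ be the absolutely convex hull of all elements $W(z)^{-k}\alpha_{z_1}(a_1)\cdots\alpha_{z_n}(a_n)$ with $q(a_i)\le1$. It is a neighborhood of zero on which $p\le1$. Since $W(zz')\le W(z)W(z')$ and $W(gz)\le\omega(g)^2W(z)$, we have $VV\subseteq V$ and $\alpha_g(V)\subseteq\omega(g)^{2k}V$. The Minkowski functionals of these sets show that the action is $m$-tempered. ∎

**Example 1.9.** Let $G=\mathbb Z$ and $\sigma(y)=\exp(y^2)$. Let $A$ be the algebra of functions on $\mathbb Z$ with all $p_m(a)=\sup\sigma^m|a|$ finite, under pointwise multiplication, and let $G$ act by translation.

The scale is not $m$-sub-polynomial. The action is not $m$-tempered, because $p_1(\alpha_y(\delta_0))$ grows faster than any exponential. However,
$$\sigma(x_n)\sigma(y)\le\sigma(y)^4\sigma(y-x_{n-1})^3\sigma(g_n)^3 .$$
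So (1.6) holds for $p=p_m$, with $d=3m$ and $q=p_{4m}$.

## §2 Conditions for $m$-convexity of the Smooth Crossed Product

In this section $G$ is a Lie group. We consider three hypotheses, any one of which will do:

- **(a)** $\sigma_-$ bounds $Ad$.
- **(b)** The action is differentiable.
- **(c)** $\sigma\sim\sigma_-$, and $\mathcal S$ is closed under convolution.

In each case $\mathcal S$ is a Fréchet algebra. In case (c) this follows from the closed graph theorem. We first remove the derivatives from the left side of the criterion in Theorem 1.4(1).

**Lemma 2.1.** *Assume (a), (b) or (c). Then $\mathcal S$ is $m$-convex if and only if for all $m,p$ there is a seminorm $Q$ on $\mathcal S$ such that*
$$\|\psi_1*\cdots*\psi_n\|_{m,p}\le\prod Q(\psi_i)\qquad(n\ge1,\ \psi_i\in\mathcal S).\tag{2.2}$$

*Proof.* It suffices to show that for every $P$ on $\mathcal S$ there are $Q,m,p$ with
$$P(\psi*\chi*\varphi)\le Q(\psi)\,\|\chi\|_{m,p}\,Q(\varphi)\qquad(\psi,\chi,\varphi\in\mathcal S).$$
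One then takes $\chi=\psi_2*\cdots*\psi_{n-1}$.

Call a family of operators $T_g$ on $\mathcal S$ tempered if for every $P$ we have $P(T_g\psi)\le\sigma(g)^dQ(\psi)$ for some $d,Q$. Let $R_g$ be right translation, normalized by $\int F(h)R_g\psi(h)\,dh=\int F(hg)\psi(h)\,dh$. It commutes with the operators $X^\gamma$, so it is tempered. Pointwise left multiplication $A\times\mathcal S\to\mathcal S$ is continuous.

In case (a), the operators $T_g\varphi=\alpha_g\circ\varphi_g$ are tempered, since $X(\varphi_g)=((Ad_{g^{-1}}X)\varphi)_g$. We have
$$\chi*\varphi=\int\chi(g)\,T_g\varphi\,dg.$$

In case (b), put $(\psi\cdot a)(h)=\psi(h)\alpha_h(a)$. The Lie algebra acts continuously on $A$, so the product rule shows that this is a continuous map $\mathcal S\times A\to\mathcal S$. We have
$$\psi*\chi=\int R_g(\psi\cdot\chi(g))\,dg.$$

In case (c), the family $\alpha_{g^{-1}}$ is tempered on $A$, and
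$$\psi*\chi*\varphi=\int(R_g\psi)*\big(\alpha_{g^{-1}}(\chi(g))\,\varphi\big)\,dg.$$

These identities hold in $L$ by Fubini's theorem. The integrands are continuous $\mathcal S$-valued functions of $g$. Estimating under the integral sign and using the continuity of multiplication in $\mathcal S$ gives the claim in each case. ∎

The next lemma is a standard parametrix construction.

**Lemma 2.3.** *For each $k$ there are finitely many $\phi_j\in C_c^k(G)$, supported in $U$, and left invariant differential operators $D_j$, such that*
$$F(e)=\sum_j\int\phi_j(u)\,D_jF(u)\,du$$
*for every differentiable function $F$ from $G$ to a Fréchet space.*

*Proof.* Take coordinates $t_1,\dots,t_r$ centered at $e$, and a cutoff $\chi$ equal to $1$ near $e$ and supported in $U$ and in the chart. Integration by parts gives
$$F(e)=\pm\int\prod_i\frac{(t_i)_+^{k+1}}{(k+1)!}\,(\partial_1\cdots\partial_r)^{k+2}(\chi F)\,dt.$$
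Expand by the product rule, and express the $\partial_i$ in a left invariant frame. ∎

**Theorem 2.4.** *The algebra $G\rtimes^\sigma A$ is $m$-convex in each of the following cases.*

1. *The chain condition holds, together with one of (a), (b), (c).*
2. *$\sigma\sim\sigma_-$, $\sigma$ bounds $Ad$, and the chain condition holds for the action on $A^\infty$.*

By Proposition 1.8, part (1) contains the $m$-convexity statement of [Sc 1, Thm 3.1.7].

*Proof.* Part (1) follows from Theorem 1.7 and Lemma 2.1.

For (2) we verify (2.2). By density we may assume that $\psi_i\in C_c^\infty(G,A^\infty)$. Choose $m',p'$ with $\|\chi*\chi'\|_{m,p}\le\|\chi\|_{m',p'}\|\chi'\|_{m',p'}$ on $L$. The chain condition on $A^\infty$ gives $d,k$ and a seminorm $q_k(a)=\max_{|\gamma|\le k}q(X^\gamma a)$ such that
$$\|\chi_2*\cdots*\chi_n\|_{m',p'}\le\prod_{i=2}^n\|\chi_i\|_{d,q_k},\qquad\chi_i\in C_c(G,A^\infty).$$

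Apply Lemma 2.3, with this $k$, to $F(u)=\psi(gu)$. We get $\psi=\sum_j(D_j\psi)*\check\phi_j$, where $\check\phi(u)=\phi(u^{-1})$. Each $D_j$ is continuous on $\mathcal S$, because $\sigma$ bounds $Ad$.

For $\phi\in C_c^k(G)$ we have
$$\alpha_t\big((\phi*\psi)(g)\big)=\int\phi(t^{-1}h)\,\alpha_h\big(\psi(h^{-1}tg)\big)\,dh.$$
Differentiate up to $k$ times at $t=e$. No derivative falls on $\alpha$, and $h$ stays in a compact set. Hence $\|\phi*\psi\|_{d,q_k}$ is bounded by a continuous seminorm of $\psi$ in $\mathcal S^\sigma_1(G,A)$.

Finally,
$$\psi_1*\cdots*\psi_n=\sum_{j_1,\dots,j_{n-1}}(D_{j_1}\psi_1)*(\check\phi_{j_1}*D_{j_2}\psi_2)*\cdots*(\check\phi_{j_{n-1}}*\psi_n).$$
The number of terms is the $(n-1)$st power of a constant, so (2.2) follows. ∎

**Example 2.5.** Take $\sigma=1$. Let the circle $\mathbb T$ act by rotation on the Arens algebra $A=\bigcap_{r<\infty}L^r(\mathbb T)$, which is not $m$-convex [Ar]. Since $A^\infty=C^\infty(\mathbb T)$, part (2) shows that $\mathbb T\rtimes A$ is $m$-convex.

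For a case where only (c) applies, let $G$ be the product of the $ax+b$ group and $\mathbb R$, acting on $C_0(\mathbb R)$ by translation through $\mathbb R$. In a convolution, derivatives along the first factor of $G$ can be put on the left function, and derivatives along $\mathbb R$ on the right one.

We turn to necessity. Point masses are not available in $\mathcal S$, so we show that a product of bump functions follows a given chain with sufficiently large mass. Fix $f\in C_c^\infty(G)$ with $f\ge0$, and $f\ge1$ on $U^2$.

**Lemma 2.6.** *Assume that $\sigma_-$ bounds $Ad$.*

1. *For every $Q$ on $\mathcal S$ there are $t,q$ with $Q(f_ga)\le\sigma(g)^tq(a)$ for all $g\in G$, $a\in A$.*
2. *There are $c,s>0$ such that, for all $g_1,\dots,g_n$ and every Borel function $\Phi\ge0$ on $G^n$,*
$$\int\Phi(y)\prod_{i=1}^nf_{g_i}(y_{i-1}^{-1}y_i)\,dy_1\cdots dy_n\ \ge\ c^n\prod_{i=1}^n\sigma(g_i)^{-s}\inf_{y_i\in x_iU}\Phi(y).$$

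*Proof.* Part (1) follows from (1.2) and $X(f_g)=((Ad_{g^{-1}}X)f)_g$.

For (2), note that $U\cap gUg^{-1}$ contains the exponential of a ball of radius $\varepsilon/\max(1,\|Ad_{g^{-1}}\|)$, with $\varepsilon>0$ fixed. Its measure is therefore at least $c\,\sigma(g)^{-s}$, where we may take $c\le|U|$.

Restrict the integral to $y_i=x_iv_i$, with $v_i\in U\cap g_{i+1}Ug_{i+1}^{-1}$ for $i<n$ and $v_n\in U$. Put $v_0=e$. On this set
$$y_{i-1}^{-1}y_i=g_i\,(g_i^{-1}v_{i-1}^{-1}g_i)\,v_i\in g_iU^2,$$
so each factor $f_{g_i}$ is at least $1$. ∎

**Theorem 2.7.** *Assume that $\sigma_-$ bounds $Ad$ and that the action on $A$ is differentiable. The following are equivalent.*

1. *The chain condition holds.*
2. *$G\rtimes^\sigma(A\widehat\otimes D)$ is $m$-convex for every Banach algebra $D$ with a strongly continuous isometric action of $G$.*

*Here the projective tensor product carries the diagonal action. If $\sigma$ is a weight, both conditions are equivalent to $m$-temperedness. If $G$ is discrete, it suffices to take $D=\mathbb C$.*

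*Proof.* Inequality (1.6) passes to elementary tensors, and then to the projective seminorms by multilinearity. So (1) implies (2) by Theorem 2.4.

Assume (2). Let $D$ be the $\ell^1$-sum of the spaces $L^1(G^n)$, $n\ge1$, with the tensor product as multiplication and with diagonal left translation. By Grothendieck's description of projective tensor products with $L^1$, the space $A\widehat\otimes D$ consists of $A$-valued functions on $\bigsqcup G^n$, with the seminorms $\int p(b(z))\,dz$.

Given $a_i$ and $g_i$, define elements of degree one by $b_i(z)=1_{U^2}(z)\alpha_z(a_i)$, and put $\psi_i=f_{g_i}b_i$. Then $\alpha_y(b_i)(z)=1_{yU^2}(z)\alpha_z(a_i)$. By (1.3), the value of $\psi_1*\cdots*\psi_n(y_n)$ at $(z_0,\dots,z_{n-1})$ is a nonnegative multiple of $\alpha_{z_0}(a_1)\cdots\alpha_{z_{n-1}}(a_n)$. No cancellation occurs, so $\|\psi_1*\cdots*\psi_n\|_{m,p}$ equals the integral in Lemma 2.6(2), with
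$$\Phi(y)=\sigma(y_n)^m\int_{z_i\in y_iU^2}p\big(\alpha_{z_0}(a_1)\cdots\alpha_{z_{n-1}}(a_n)\big)\,dz.$$

If $y_i\in x_iU$, then $y_iU^2\supseteq x_iU$. Thus (2.2), Lemma 2.6 and (1.2) give, for all $m,p$, an inequality
$$\sigma(x_n)^m\int_{u_i\in U}p\big(\alpha_{x_0u_0}(a_1)\cdots\alpha_{x_{n-1}u_{n-1}}(a_n)\big)\,du\le\prod\sigma(g_i)^dq(a_i).$$
By Lemma 2.3, every $a\in A$ equals $\sum_j\int\phi_j(u)\alpha_u(D_ja)\,du$, where the $D_j$ act continuously on $A$. Substituting this for each $a_i$ in the left side of (1.6), and using the last inequality, proves (1).

The final statements follow from Proposition 1.8 and Theorem 1.7. ∎

## §3 Tempered Actions that are not $m$-tempered

In this section and the next, $\sigma$ is a weight. We put $\ell=\log\sigma$ and $\rho(g,h)=\ell(g^{-1}h)$, a left invariant pseudometric on $G$.

**Theorem 3.1.** *For a weight $\sigma$ on a locally compact group $G$, the following are equivalent.*

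1. *$\sigma$ is bounded.*
2. *Every tempered action of $G$ on an $m$-convex Fréchet algebra is $m$-tempered.*
3. *$L^\sigma_1(G,A)$ is $m$-convex for every tempered action on an $m$-convex Fréchet algebra $A$.*

*If $G$ is a Lie group and $\sigma$ bounds $Ad$, they are also equivalent to:*

4. *$G\rtimes^\sigma A$ is $m$-convex for every differentiable tempered action on an $m$-convex Fréchet algebra $A$.*

We construct weights on words in $G$. A *word* is a finite sequence $w=(z_1,\dots,z_n)$ in $G$. Words are multiplied by concatenation, and $gw=(gz_1,\dots,gz_n)$. Put
$$\Lambda(w)=n+\ell(z_1)+\sum_{i<n}\rho(z_i,z_{i+1})+\ell(z_n),\qquad\Lambda(\emptyset)=0.$$
Then $\Lambda$ is subadditive, and $\Lambda(gw)\le2\ell(g)+\Lambda(w)$.

The subgroups in the next lemma are needed only for Example 3.7. For Theorem 3.1 they are trivial.

**Lemma 3.2.** *Let $\Gamma_1,\Gamma_2,\dots$ be normal subgroups of $G$ such that each function $\ell_k(g)=\inf_{\gamma\in\Gamma_k}\ell(\gamma g)$ is unbounded. There are nonnegative functions $c_1\le c_2\le\cdots$ on words, Borel and locally bounded on each $G^n$, with $c_k(\emptyset)=0$ and*
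$$\begin{aligned}c_k(ww')&\le c_k(w)+c_k(w'),\\ c_k(gw)&\le2\ell(g)+c_{k+1}(w)&&(g\in G),\\ c_k(\gamma w)&\le2\ell(\gamma)+c_k(w)&&(\gamma\in\Gamma_k).\end{aligned}\tag{3.3}$$
*Moreover, for every $J\geq 1$ there is a word $\pi=(x_0,\dots,x_{n-1})$ with $x_0=e$ such that*
$$c_1(z_0,\dots,z_{n-1})\ge2^J\Lambda(\pi)\qquad\text{whenever all }z_i\in x_iU^2.\tag{3.4}$$

*Proof.* Let $O\supseteq U^2$ be open and relatively compact. Fix $J$. We define words $\pi_k$ and numbers $\lambda_k$ for $k=J,J-1,\dots,0$, starting with $\pi_J=(e)$ and $\lambda_J=8^J$.

Given $\pi_k$ and $\lambda_k$, let $\delta_k$ be the supremum of $\ell(xv)$ over letters $x$ of $\pi_k$ and $v\in O$. Choose $h_k$ with $\ell_k(h_k)\ge2(\lambda_k+2\delta_k)$, and an integer $M_k\ge\ell(h_k)$. Put
$$\pi_{k-1}=\pi_k^{M_k}\,(h_k\pi_k)^{M_k},\qquad\lambda_{k-1}=M_k\lambda_k.$$
Then $\Lambda(\pi_{k-1})\le2M_k\Lambda(\pi_k)+2\ell(h_k)\le4M_k\Lambda(\pi_k)$. Since $\Lambda(\pi_J)=1$, we obtain
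$$\lambda_0\ge2^J\Lambda(\pi_0).\tag{3.5}$$

A block of consecutive letters $z_i$ in a word is a *copy of $\pi_k$ at $h$* if $z_i\in hx_iO$ for all $i$, where the $x_i$ are the letters of $\pi_k$. The copy is *remote* if $h$ can be chosen with $\ell_k(h)\ge\lambda_k+2\delta_k$. For $1\le k<J$, let $N_k(w)$ be the largest number of disjoint remote copies of $\pi_k$ in $w$. For $k\ge J$, let $N_k(w)$ be the number of letters of $w$, and put $\lambda_k=8^J$. Each $N_k$ is lower semicontinuous on $G^n$, and $N_k(\gamma w)=N_k(w)$ for $\gamma\in\Gamma_k$.

We claim that for $1\le k\le J$,
$$w\text{ contains }r\text{ disjoint copies of }\pi_{k-1}\ \Longrightarrow\ \lambda_kN_k(w)\ge r\lambda_{k-1}.\tag{3.6}$$
For $k=J$ this follows by counting letters. For $k<J$, a copy of $\pi_{k-1}$ at $h$ contains $M_k$ disjoint copies of $\pi_k$ at $h$, and $M_k$ more at $hh_k$. Since $\ell_k(h)+\ell_k(hh_k)\ge\ell_k(h_k)$, one of these two families is remote. This proves (3.6). Translates of copies are copies, so $\lambda_kN_k(gw)\le\lambda_{k+1}N_{k+1}(w)$ for all $k\ge1$ and $g\in G$.

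Next, $\Lambda+\lambda_kN_k$ is subadditive. This is clear for $k\geq J$. For $k<J$ we have $N_k(ww')\le N_k(w)+N_k(w')+1$. The extra term is needed only if a remote copy, say at $h$, contains both the last letter $z$ of $w$ and the first letter $z'$ of $w'$. In that case $z$ and $z'$ lie within distance $\delta_k$ of $h$, so
$$\Lambda(w)+\Lambda(w')-\Lambda(ww')=\ell(z)+\ell(z')-\rho(z,z')\ge2\ell(h)-4\delta_k\ge\lambda_k.$$

Now let $J$ vary, and set $c_k=\Lambda+\sup_J\lambda_k^{(J)}N_k^{(J)}$. We have proved (3.3), and the case $g=e$ gives $c_k\le c_{k+1}$. For $J>k$ the word $\pi_k^{(J)}$ has at least two letters. Hence $c_k(z)\le1+2\ell(z)+8^k$ for a one-letter word $z$, and $c_k$ is finite and locally bounded by subadditivity. Finally, (3.4) holds for $\pi=\pi_0$ by (3.5) and (3.6). ∎

*Proof of Theorem 3.1.* Suppose that $\sigma$ is bounded. If $p$ is submultiplicative, then $\sup_gp(\alpha_g(a))$ is a continuous, invariant, submultiplicative seminorm. So (1) implies (2). Condition (2) implies (3) and (4), by Proposition 1.8 and Theorems 1.7 and 2.4.

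Suppose that $\sigma$ is unbounded, and apply Lemma 3.2. Let $B$ be the space of measurable functions $b$ on $\bigsqcup_{n\ge0}G^n$ for which all the norms
$$\|b\|_k=\int\exp(c_k(w))\,|b(w)|\,dw$$
are finite. Multiply by the tensor product, and let $\alpha_g(b)(w)=b(g^{-1}w)$. By (3.3), $B$ is a unital $m$-convex Fréchet algebra, and $\|\alpha_g(b)\|_k\le\sigma(g)^2\|b\|_{k+1}$. The action is strongly continuous, because continuous compactly supported functions are dense.

Let $\xi\in B$ be a continuous probability density on $G^1$, supported in $U$, and differentiable if $G$ is a Lie group. For the word $\pi$ in (3.4), put $x_n=e$ and $g_i=x_{i-1}^{-1}x_i$. Then $\sum_i(1+\ell(g_i))=\Lambda(\pi)$. By (3.4),
$$\Phi(y):=\|\alpha_{y_0}(\xi)\cdots\alpha_{y_{n-1}}(\xi)\|_1\ge\exp\big(2^J\Lambda(\pi)\big)\qquad\text{if all }y_i\in x_iU.$$
With $a_i=\xi$, the right side of (1.6) is at most $\exp(C\Lambda(\pi))$, where $C$ is independent of $J$. So the chain condition fails, and hence so do (2) and (3).

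Finally, assume that $G$ is a Lie group and $\sigma$ bounds $Ad$. Let $A=B^\infty$, which contains $\xi$ and is $m$-convex by Theorem 1.4(3). Put $\psi_i=f_{g_i}\xi$. All the functions involved are nonnegative, so (1.3) and Lemma 2.6(2) give
$$\int\|\psi_1*\cdots*\psi_n(g)\|_1\,dg\ge c^n\prod\sigma(g_i)^{-s}\,\exp\big(2^J\Lambda(\pi)\big)\ge\exp\big((2^J-C')\Lambda(\pi)\big),$$
with $C'$ independent of $J$. By Lemma 2.6(1), $\prod Q(\psi_i)\le\exp(C_Q\Lambda(\pi))$ for each $Q$. So (2.2) fails, and (4) fails. ∎

**Example 3.7.** We show that $D$ cannot be omitted from Theorem 2.7, even when $G$ is Abelian and $A$ is unital and $m$-convex. The example uses a smooth form of Takai duality [Ta].

Construct $B$ as above for $\mathbb Z^2$, with the weight $(1+|m|)(1+|n|)$. Take $\Gamma_k$ to be the first axis for even $k$, and the second axis for odd $k$. By (3.3), the two generators $\beta,\theta$ each give an $m$-tempered action of $\mathbb Z$ on $B$. However, $\mathbb Z^2\rtimes B$ is not $m$-convex.

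Let $A=\mathbb Z\rtimes_\beta B$. This is a unital $m$-convex algebra of series $\sum b_mv^m$, where $vbv^{-1}=\beta(b)$. Let $G=\mathbb T\times\mathbb Z$, with the weight $1+|n|$, act on $A$ by
$$\alpha_{(t,n)}(bv^m)=t^m\theta^n(b)v^m.$$
The action is differentiable and tempered. It is not $m$-tempered, since $\mathbb Z\rtimes_\theta A=\mathbb Z^2\rtimes B$.

The algebra $\mathbb T\rtimes A=C^\infty(\mathbb T,A)$ is topologically spanned by the functions $t\mapsto bv^mt^k$, and
$$(bv^mt^k)*(b'v^{m'}t^{k'})=\delta_{k',\,k+m'}\;b\beta^m(b')\,v^{m+m'}t^{k'}.$$
Hence $bv^{k-j}t^k\mapsto\beta^j(b)E_{jk}$ identifies $\mathbb T\rtimes A$ with the rapidly decreasing $\mathbb Z\times\mathbb Z$ matrices over $B$. This identification is topological because $\beta$ is tempered, and it makes $\theta$ act entrywise. The submultiplicative norms $\sum_{j,k}(1+|j|)^r(1+|k|)^r\|b_{jk}\|_r$, with $r$ odd, show that $\theta$ is $m$-tempered on this algebra. So $G\rtimes A=\mathbb Z\rtimes_\theta(\mathbb T\rtimes A)$ is $m$-convex.

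**Example 3.8.** A *strongly $m$-tempered* action [Sc 1, (3.1.27)] satisfies, in particular, estimates
$$p\big(\alpha_{z_1}(a_1)\cdots\alpha_{z_n}(a_n)\big)\le\max_i\sigma(z_i)^d\,\prod q(a_i),$$
with $d,q$ independent of $n$. Question 3.1.30 of [Sc 1] asks whether this is equivalent to $m$-temperedness for compactly generated groups.

Take $G=\mathbb Z$ with any unbounded weight. Let $A$ be the Banach algebra of functions on words which are summable against $\exp\Lambda$. The action is $m$-tempered. The point mass at the word $(0,g,0,g,\dots)$ with $n$ letters has norm at least $\sigma(g)^{n-1}$. Taking $n=d+2$ and letting $\sigma(g)\to\infty$, we see that the action is not strongly $m$-tempered.

## §4 Commutative Examples and Entire Functions

Every entire function operates on an $m$-convex Fréchet algebra through its power series. We show that tempered crossed products can fail this as badly as possible. Recall that a unital subalgebra is *spectral invariant* if it contains the inverse of each of its elements which is invertible in the larger algebra.

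**Theorem 4.1.** *Let $G$ be a compactly generated Lie group, and let $\sigma$ be an unbounded weight which bounds $Ad$. There are a compact $G$-space $X$ and a $G$-invariant, unital, $m$-convex Fréchet \*-algebra $A$, dense and spectral invariant in $C(X)$, with the following properties.*

1. *The action on $A$ is differentiable and tempered, so $G\rtimes^\sigma A$ is a dense Fréchet \*-subalgebra of $L^1(G,C(X))$.*
2. *If infinitely many $b_N\in\mathbb C$ are nonzero, then $\sum_{N\geq 1} b_N\psi^N$ diverges for every $\psi$ outside a meagre subset of $G\rtimes^\sigma A$.*

Choose $U$ to generate $G$, and put $\kappa=\sup_{U^3}\ell$.

**Definition 4.2.** Consider finite rooted trees whose vertices $v$ carry labels $y_v\in G$, with the root labelled $e$. Write $|v|$ for the depth of $v$, and $v^-$ for its parent. The edge ending at $v$ has *length* $\rho(y_{v^-},y_v)$. The *cost* of the tree is
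$$\sum_{v\ne\text{root}}32^{|v|}\big(1+\rho(y_{v^-},y_v)\big).$$
For finite $F\subseteq G$, let $c(F)$ be the infimum of the costs of trees whose labels include $F$. Identifying the roots of two trees, or translating a tree and adding a new root, gives
$$c(F\cup F')\le c(F)+c(F'),\qquad c(gF)\le32\big(1+\ell(g)+c(F)\big).\tag{4.3}$$

**Lemma 4.4.** *For every $K>0$ there is an $n$ with the following property. For every $r>2\kappa$ there are $E\ge r$ and points $x_0=e,x_1,\dots,x_{n-1}$, at mutual distances at least $2r$, such that $\sum_i\rho(x_{i-1},x_i)\le E$, and $c(F)\ge KE$ whenever every $x_i$ is within distance $r/2$ of a point of $F$.*

*Proof.* Choose positive integers $J,M$ with $2^J\ge4K$ and $M\ge2(1+16^JK)$. Put
$$n=M^J,\qquad r_j=(16M)^{j-1}r,\qquad E=16^Jnr.$$

For $t>\kappa$ there are points $h_0=e,h_1,\dots,h_{M-1}$ at mutual distances at least $t$, with consecutive distances at most $2t$. To find them, take a path with steps in $U$ from $e$ to a point where $\ell\ge2Mt$. Given $h_i$, let $h_{i+1}$ be the successor of the last point of the path at distance less than $t$ from $h_i$.

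Let $h^j_i$ be such points for $t=4r_j$. Take as $x_0,\dots,x_{n-1}$ the products $h^J_{i_J}\cdots h^1_{i_1}$, in lexicographic order. We have
$$\ell\big(h^{j-1}_{i_{j-1}}\cdots h^1_{i_1}\big)\le8M(r_{j-1}+\dots+r_1)\le r_j.$$
So two points whose highest differing index is the $j$th are at distance at least $2r_j$, and at distance at most $10r_j$ if they are consecutive. It follows that an open ball of radius $r_j$ contains at most $M^{j-1}$ of the points, and that
$$\sum_i\rho(x_{i-1},x_i)\le\sum_{j=1}^JnM^{1-j}\cdot10r_j\le E.$$

Suppose that a tree of cost less than $KE$ has a label within distance $r/2$ of every $x_i$. Call a point $x=x_i$ *bad* if $\rho(e,x)<r_J$, or if, for some $1\le j<J$, an edge of length at least $r_{j+1}/2$ ends at distance less than $r_j$ from $x$. For each $j$ there are at most $2KE/r_{j+1}$ such edges. The number of bad points is therefore at most
$$M^{J-1}+\sum_{j=1}^{J-1}\frac{2KE\,M^{j-1}}{r_{j+1}}\le\frac nM(1+16^JK)\le\frac n2.$$

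Let $x$ be one of the remaining points. Follow the tree from the root to a vertex within distance $r/2$ of $x$. Let $v_j$ be the first vertex on this path at distance less than $r_j$ from $x$. Then $v_J$ is not the root. If $v_j=v_{j+1}$, the edge ending there has length at least $r_{j+1}-r_j\geq r_{j+1}/2$, and $x$ would be bad. Hence $|v_1|\ge J$.

Consider the vertices which follow the last vertex of the path at distance at least $r$ from $x$. They have depth at least $J$, and the edges ending at them have total length at least $r/2$. They lie in the open ball of radius $r$ about $x$, so different points $x$ give disjoint sets of edges. The cost is thus at least
$$\frac n2\cdot32^J\cdot\frac r2=\frac{2^JE}4\ge KE,$$
a contradiction. ∎

*Proof of Theorem 4.1.* **The algebra.** Let $X$ be the unit ball of $L^\infty(G,\mathbb R)$, with the weak\* topology and the translation action. A real function $\xi\in L^1(G)$ defines $\hat\xi\in C(X)$ by $\hat\xi(\chi)=\int\xi\chi$, and $\alpha_g(\hat\xi)=\widehat{\xi_g}$.

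For finite $F\subseteq G$, let $C_F$ be the unital C\*-algebra generated by the $\hat\xi$ with $\xi$ vanishing off $FU$. Then $C_FC_{F'}\subseteq C_{F\cup F'}$ and $\alpha_g(C_F)=C_{gF}$. By the Stone–Weierstrass theorem, $C_*=\bigcup_FC_F$ is dense in $C(X)$, and the action on $C(X)$ is strongly continuous.

For $k\ge1$, let $B_k$ consist of the $a\in C(X)$ for which
$$\|a\|_k=\inf\Big\{\sum_j\exp(kc(F_j))\,\|a_j\|_\infty\ :\ a=\sum_ja_j,\ a_j\in C_{F_j}\Big\}$$
is finite. By (4.3), $B_k$ is a Banach \*-algebra with $C_*$ dense in it, and
$$\|\alpha_g(a)\|_k\le\exp(32k)\,\sigma(g)^{32k}\|a\|_{32k}.$$
So $B=\bigcap_kB_k$ is an $m$-convex Fréchet \*-algebra with a tempered action. For $a\in C_*$, the elements $\alpha_g(a)$ with $g\in U$ lie in a single $C_F$. Hence the action is strongly continuous on $C_*$, and so on $B$.

Put $A=B^\infty$. It contains $\hat\xi$ for every real $\xi\in C_c^\infty(G)$. Theorem 1.4 gives its density, its $m$-convexity and (1).

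A character of $B_k$ is contractive for the sup norm on each C\*-algebra $C_F$. It therefore agrees on $C_*$, and so on $B_k$, with evaluation at a point of $X$. Thus if $a\in A$ has no zeros, it is invertible in every $B_k$. Since inversion is differentiable in a Banach algebra, $a^{-1}\in A$. This proves spectral invariance.

**A functional.** Take $K,n,r,E$ and $x_i$ as in Lemma 4.4. The sets $x_iU^2$ are disjoint. For $a\in C(X)$, define
$$\mu(a)=2^{-n}\sum_{\varepsilon_i=\pm1}\varepsilon_0\cdots\varepsilon_{n-1}\;a\Big(\sum_i\varepsilon_i1_{x_iU^2}\Big).$$
Then $|\mu(a)|\le\|a\|_\infty$. Also, $\mu$ vanishes on $C_F$ unless $FU$ meets every $x_iU^2$. In that case every $x_i$ is within distance $\kappa$ of $F$, so $c(F)\ge KE$. Hence
$$|\mu(a)|\le\exp(-KE)\,\|a\|_1.\tag{4.5}$$

Expanding in the signs shows that $\mu$ is nonnegative on every product of functions $\hat\eta$ with $\eta\ge0$. Fix a differentiable probability density $\xi$ supported in $U$. If $y_i\in x_iU$, then $\xi_{y_i}$ is supported in $x_iU^2$, and so
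$$\mu\Big(\prod_{i=0}^{n-1}\alpha_{y_i}(\hat\xi)\Big)=1.\tag{4.6}$$

**Entire functions.** Put $P(\psi)=\int\|\psi(g)\|_1\,dg$. Suppose that (2) fails. Then one of the closed sets $\{\psi:\sup_N|b_N|P(\psi^N)\le C_0\}$ contains a set $\{\psi:Q(\psi-\psi_0)\le1\}$. (This use of category is as in [MRZ].) Since $\psi^N=\int_{\mathbb T}\zeta^{-N}(\psi_0+\zeta\psi)^N\,d\zeta$, with normalized Haar measure, we have
$$|b_N|P(\psi^N)\le C_0\qquad\text{whenever }Q(\psi)\le1.$$

Let $c,s$ be as in Lemma 2.6, and choose $C,t$ such that $Q(f_g\hat\xi)$ and $Q(f_g1)$ are at most $C\sigma(g)^t$. Take $K=s+t+1$, let $n$ be given by Lemma 4.4, and fix $N\ge n$ with $b_N\ne0$.

For $r>2\kappa$, put $g_i=x_{i-1}^{-1}x_i$ for $i<n$, and $g_i=e$ for $n\le i\le N$. Let $\psi_i=f_{g_i}\hat\xi$ for $i\le n$, and $\psi_i=f_{g_i}1$ for $i>n$. Then
$$\psi=\frac1{NC}\sum_{i=1}^N\sigma(g_i)^{-t}\psi_i$$
satisfies $Q(\psi)\le1$.

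The functional $\Theta(\varphi)=\mu(\int\varphi(g)\,dg)$ is nonnegative on every product of the $\psi_i$. Expand $\psi^N$, and keep only the term $\psi_1*\cdots*\psi_N$. By (4.5), (4.6) and Lemma 2.6(2),
$$\frac{C_0}{|b_N|}\ge\exp(KE)\,\Theta(\psi^N)\ge\exp(KE)\Big(\frac c{NC}\Big)^N\prod_i\sigma(g_i)^{-s-t}\ge\Big(\frac c{NC}\Big)^N\exp(r).$$
Letting $r\to\infty$ gives a contradiction. ∎

**Remark 4.7.** The crossed product can also fail to be $m$-convex with $A$ nuclear. Let $G$ be infinite and finitely generated, with $\sum_g\sigma(g)^{-t}<\infty$ for some $t$. For example, take $\mathbb Z$ with $\sigma(y)=1+|y|$.

Let $H$ be the group of finite subsets of $G$ under symmetric difference. By (4.3), $\exp c$ is a weight on $H$, and $G$ acts temperedly on the commutative $m$-convex algebra $A=\mathcal S^{\exp c}(H)$. Lemma 4.4 shows that (1.6) fails when every $a_i$ is the point mass at $\{e\}$. So $G\rtimes^\sigma A$ is not $m$-convex.

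There are at most $4^j$ rooted trees with $j$ edges. Hence, for large $t$,
$$\sum_F\exp(-tc(F))\le\sum_j4^j2^{j+1}\Big(\exp(-t)\sum_g\sigma(g)^{-t}\Big)^j<\infty.$$
This summability implies that $A$ is nuclear [Sc 1, Thm 6.24].

## §5 Group Schwartz Algebras

We return to an arbitrary sub-polynomial scale $\sigma$ on a Lie group $G$, and take $A=\mathbb C$. Hypothesis (b) holds, so $\mathcal S^\sigma(G)$ is a Fréchet algebra. We write $\|\psi\|_m=\int\sigma^m|\psi|$.

**Theorem 5.1.** *Assume that $\mathcal S^\sigma(G)$ is closed under the involution of $L^1(G)$, or more generally that $\sigma_-$ bounds $Ad$. Then $\mathcal S^\sigma(G)$ is $m$-convex if and only if $\sigma$ is $m$-sub-polynomial.*

*Proof.* We first show that closure under the involution forces $\sigma_-$ to bound $Ad$. The involution is continuous by the closed graph theorem. Choose a nonzero $\varphi\in C_c^\infty(G)$ with a nondegenerate critical point at $e$. Then $Y\mapsto\|Y\varphi\|_0$ is a norm on the Lie algebra.

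Since $\varphi_{g^{-1}}=(R_g\varphi^*)^*$, each seminorm of $\varphi_{g^{-1}}$ is bounded by a constant times a power of $\sigma(g)$. Applied to $\|\varphi_{g^{-1}}\|_1$, and combined with (1.2), this gives $\sigma_-\sim\sigma$. Applied to $\|Y(\varphi_{g^{-1}})\|_0=\|(Ad_gY)\varphi\|_0$, it shows that $\sigma$ bounds $Ad$. Hence $\sigma_-$ bounds $Ad$.

If $\sigma$ is $m$-sub-polynomial, Theorem 2.4 gives $m$-convexity. Conversely, (2.2) and Lemma 2.6, with $\Phi(y)=\sigma(y_n)$, give
$$c^n\prod\sigma(g_i)^{-s}\inf_{x_nU}\sigma\le\|f_{g_1}*\cdots*f_{g_n}\|_1\le\prod C\sigma(g_i)^t.$$
By (1.2), $\sigma$ is $m$-sub-polynomial. ∎

**Theorem 5.2.** *Let $G=(\mathbb C\rtimes\mathbb T)\times\mathbb R$. There is a continuous sub-polynomial scale $\sigma$ on $G$ which is not $m$-sub-polynomial, but for which $\mathcal S^\sigma(G)$ is $m$-convex.*

*Proof.* The idea is to make $\sigma$ behave badly only near the cone $t=|z|$. Convolution with differentiable functions introduces random rotations, and these push a product well inside the cone.

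**The scale.** Write the group law as $(z,\theta,t)(z',\theta',t')=(z+\theta z',\theta\theta',t+t')$. Put $s(g)=t-|z|$, so that $s(gg')\ge s(g)+s(g')$. Let $b_j=(j-1)!\,2^{j^3}$, and define
$$\nu(t)=1+\sup_{j\ge1}\operatorname{dist}(t/b_j,\,2j\mathbb Z),\qquad\phi=\nu^2.$$
The function $\nu$ is continuous and subadditive. Since $b_{j+1}\in2jb_j\mathbb Z$, we have $\nu(kb_j)=1+k$ for $1\le k\le j$. Also $\nu(t)\le1+j$ for $|t|\le b_{j+1}$. Consequently
$$\phi(t+t')\le4\max(\phi(t),\phi(t')),\qquad\phi(t)=o(\log|t|)\quad(|t|\to\infty).\tag{5.3}$$

For $a\ge1$ and real $s$, put
$$H(a,s)=s_-+\frac{a^2}{a+s_+},$$
where $s_\pm=\max(\pm s,0)$. This function increases with $a$, and $H(4a,s)\le16H(a,s)$. It is decreasing and $1$-Lipschitz in $s$.

Define $\lambda(g)=H(\phi(t),s(g))$ and $\sigma=\exp\lambda$. If $\phi(t)\ge\phi(t')$, then
$$\lambda(gg')\le16H\big(\phi(t),s(g)+s(g')\big)\le16\big(\lambda(g)+s(g')_-\big)\le16\big(\lambda(g)+\lambda(g')\big).$$
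The other case is symmetric, so $\sigma$ is sub-polynomial. For $g=(b_j,1,b_j)$ we have $\lambda(g)=4$ and $\lambda(g^j)=(1+j)^2$. So $\sigma$ is not $m$-sub-polynomial.

**Reduction to an average.** Let $Y$ generate the rotation subgroup $\mathbb T$. For $\psi\in\mathcal S^\sigma(G)$, put
$$\psi^\sharp(g)=\int_{\mathbb T}\big(|\psi|+2\pi|Y\psi|\big)(kg)\,dk.$$
Then $|\psi|\le\psi^\sharp$. Both $\psi^\sharp$ and $\sigma$ are left $\mathbb T$-invariant, and $\|\psi^\sharp\|_d=\|\psi\|_d+2\pi\|Y\psi\|_d$. Thus
$$\|\psi_1*\cdots*\psi_n\|_m\le\int\mathbb E\big[\sigma(k_1g_1\cdots k_ng_n)^m\big]\prod\psi_i^\sharp(g_i)\,dg_1\cdots dg_n,$$
where the $k_i$ are independent and uniformly distributed on $\mathbb T$. By Lemma 2.1, it suffices to prove, for $n\ge2$, that
$$\mathbb E\big[\sigma(k_1g_1\cdots k_ng_n)^m\big]\le\exp(C_m\Lambda),\qquad\Lambda=\sum_i(1+\lambda(g_i)).\tag{5.4}$$

**Proof of (5.4).** Let $g$ denote the random product. Its first and last coordinates are $\sum\zeta_iz_i$ and $\sum t_i$, where the $\zeta_i$ are independent and uniform on $\mathbb T$. We may therefore assume that $|z_1|\ge|z_2|\ge\cdots$.

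Let $\vartheta$ be the angle between $\zeta_1z_1$ and $\zeta_2z_2$, and put $\eta=\sin^2(\vartheta/2)$. (If $z_2=0$, use the angle between $\zeta_1$ and $\zeta_2$.) By the law of cosines, $|z_1|+|z_2|-|\zeta_1z_1+\zeta_2z_2|\ge\eta|z_2|$. With $s_i=s(g_i)$, this gives
$$s(g)\ge\sum s_i+\eta|z_2|.$$

Put
$$u=\sum(s_i)_+,\qquad\tau=1+u+|z_2|,\qquad a=\phi(t_2+\dots+t_n).$$
Note that $\sum(s_i)_-\le\Lambda$ and $a+u+\eta|z_2|\ge\eta\tau$. The properties of $H$ give $H(\phi(t_1),s(g))\le\Lambda$ and $H(a,s(g))\le\Lambda+Z$, where
$$Z=\min\big(a,\ a^2/(\eta\tau)\big).$$
By (5.3), $\lambda(g)\le32\Lambda+16Z$.

Since $n\le\Lambda$, we have $|t_2+\dots+t_n|\le\Lambda+u+n|z_2|\le\Lambda\tau$. So for $0<\varepsilon<1$, (5.3) gives $a\le C_\varepsilon\Lambda+\varepsilon\log\tau$. If $a\le2C_\varepsilon\Lambda$, then $Z\le2C_\varepsilon\Lambda$. Otherwise $a\le2\varepsilon\log\tau$, and there are two cases.

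- If $\eta\ge\tau^{-1/2}$, then $Z\le4(\log\tau)^2\tau^{-1/2}\le9$.
- If $\eta<\tau^{-1/2}$, then $Z\le a\le4\varepsilon\log(1/\eta)$.

In all cases $\lambda(g)\le C'_\varepsilon\Lambda+64\varepsilon\log(1/\eta)$. Choose $\varepsilon$ with $64\varepsilon m<1/2$. Then $\mathbb E[\eta^{-64\varepsilon m}]$ is a finite constant, and (5.4) follows. ∎

**Question 5.5.** We leave two points open. The scale in Theorem 5.2 is not equivalent to $\sigma_-$. Does the conclusion of Theorem 5.1 hold whenever $\sigma\sim\sigma_-$, without a bound on $Ad$? Also, for nondiscrete $G$, is there a pointwise condition on the action which characterizes the $m$-convexity of the single algebra $G\rtimes^\sigma A$? By Theorem 3.1 and Example 3.7, for weights which bound $Ad$ and $m$-convex $A$, such a condition must lie strictly between temperedness and $m$-temperedness.
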